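\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\BH}[1]{\mathcal{B}-\mathcal{H}^{#1}_{L,\alpha}}
\newcommand{\rate}{\mathrm{r}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ummdim}{\overline{\mathrm{mdim}}_M}

\begin{document}

\title{Metric mean dimension and analog compression: a counting proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gutman and \'Spiewak proved that the worst-case rate of analog compression of stationary processes supported in a subshift $\mS\subset[0,1]^\Z$, with Borel compressors and $(L,\alpha)$-H\"older decompressors, is at least $\alpha$ times the upper metric mean dimension of $\mS$. Their proof rests on the Lindenstrauss--Tsukamoto variational principle. We give a self-contained proof of the full theorem in about a page. It needs no variational principle, no mutual information and no measure-theoretic entropy. Its ingredients are a geometric series, the convexity of the exponential function and one weak$^*$ limit.
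\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Wu and Verd\'u \cite{WV10} asked how many real numbers per sample are needed to store a real-valued stationary process, if the coding maps must be regular and errors must be rare. Gutman and \'Spiewak \cite{GS20} studied the worst case over all stationary processes whose trajectories lie in a given subshift $\mS\subset[0,1]^\Z$. Their main theorem says that, for Borel compressors and $(L,\alpha)$-H\"older decompressors, the worst-case rate is at least $\alpha\,\ummdim(\mS)$. Here $\ummdim$ is the upper metric mean dimension of Lindenstrauss and Weiss \cite{LW00}.

The difficulty is to produce a stationary process which is hard to compress, knowing only that $\mS$ has large covering numbers. In \cite{GS20} this process is supplied by the variational principle of Lindenstrauss and Tsukamoto \cite{LT18}, a substantial theorem of rate-distortion theory.

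The goal of this paper is to prove the theorem directly. A H\"older decompressor yields a small finite codebook. The distance to a fixed codebook is a \emph{continuous function} on $\mS$, so its integral passes to weak$^*$ limits. If this integral is small for a limit of orbit averages of separated sets, then the separated sets lie close, on average, to concatenations of codewords. A geometric series then shows that they cannot be large. Apart from the definitions, the only fact we quote is that every sequence of Borel probability measures on a compact metric space has a weak$^*$ convergent subsequence.

\subsection{Organization of the paper}
Sections \ref{sec:notation}--\ref{sec:dim} recall the setting of \cite{GS20}. The theorem is stated in Section \ref{sec:main}, and the inequality which replaces the variational principle in Section \ref{sec:tool}. Section \ref{sec:related} compares the argument with earlier ones and credits the ideas it borrows. The whole proof is in Section \ref{sec:proofs}, and Section \ref{sec:concluding} adds a few remarks.

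\section{Notation}\label{sec:notation}
Logarithms are in base $2$, and $\#A$ is the number of elements of $A$. We give $[0,1]^\Z$ the product topology and put $(\sigma x)_i=x_{i+1}$ and $\pi_n x=(x_0,\ldots,x_{n-1})$. A \textbf{subshift} is a non-empty closed $\sigma$-invariant set $\mS\subset[0,1]^\Z$. The $\sigma$-invariant Borel probability measures on $\mS$ form the set $\mP_\sigma(\mS)$.

Norms on $\R^n$ are normalized: $\|v\|_p=(\frac1n\sum_i|v_i|^p)^{1/p}$ for $1\le p<\infty$, and $\|v\|_\infty=\max_i|v_i|$. Thus $[0,1]^n$ has diameter $1$ in each of them, and
\begin{equation}\label{eq:norms}
\|v\|_1\le\|v\|_p\le\|v\|_\infty .
\end{equation}
For a non-empty finite set $C\subset\R^n$ we write
\[ \dist(v,C)=\min_{c\in C}\|v-c\|_1 . \]
A subset of $\R^n$ is \textbf{$\delta$-separated} if $\|v-w\|_\infty\ge\delta$ for any two of its distinct points $v,w$.

\section{Analog compression rates}\label{sec:rates}
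Let $L>0$, $\alpha\in(0,1]$ and $p\in[1,\infty]$.

\begin{defn}
An \textbf{$(n,k)$-code} of class $\BH{p}$ consists of a Borel map $f:[0,1]^n\to[0,1]^k$ and a map $g:[0,1]^k\to[0,1]^n$ such that
\[ \|g(u)-g(v)\|_p\le L\|u-v\|_p^\alpha\quad\text{for all }u,v\in[0,1]^k. \]
Its \textbf{error} at $x\in[0,1]^\Z$ is the vector $e(x)=\pi_nx-g(f(\pi_nx))$.
\end{defn}

\begin{defn}[{\cite[Section 3]{GS20}}]
Let $\mu\in\mP_\sigma(\mS)$ and $\eps>0$. The \textbf{almost lossless compression rate} and, for $p<\infty$, the \textbf{$L^p$ compression rate} are
\begin{align*}
\rate_{\BH{p}}(\mu,\eps)&=\limsup_{n\to\infty}\ \inf\Big\{\frac kn:\ \text{some $(n,k)$-code has }\mu(\{e\ne0\})\le\eps\Big\},\\
\rate^{L^p}_{\BH{p}}(\mu,\eps)&=\limsup_{n\to\infty}\ \inf\Big\{\frac kn:\ \text{some $(n,k)$-code has }\int\|e\|_p^p\,d\mu\le\eps^p\Big\}.
\end{align*}
The codes are of class $\BH{p}$, and $\inf\emptyset=\infty$.
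\end{defn}

\section{Metric mean dimension}\label{sec:dim}
For $A\subset[0,1]^n$, let $\#(A,\|\cdot\|_\infty,\eps)$ be the least number of open sets of $\|\cdot\|_\infty$-diameter less than $\eps$ needed to cover $A$.

\begin{defn}[{\cite[Section 4.2]{GS20}}]
The \textbf{upper metric mean dimension} of a subshift $\mS$ is
\[ \ummdim(\mS)=\limsup_{\eps\to0}\frac{h(\eps)}{\log\frac1\eps},\qquad\text{where}\qquad h(\eps)=\lim_{n\to\infty}\frac{\log\#(\pi_n(\mS),\|\cdot\|_\infty,\eps)}{n}. \]
The limit in $n$ exists by subadditivity.
\end{defn}

\section{Main result}\label{sec:main}
The following is the main theorem of \cite{GS20}, stated in Section 5.1 there.

\begin{thm}[Gutman--\'Spiewak]\label{thm:main}
Let $\mS\subset[0,1]^\Z$ be a subshift, $L>0$ and $0<\alpha\le1$. For every $p\in[1,\infty)$,
\[ \alpha\,\ummdim(\mS)\le\sup_{\eps>0}\ \sup_{\mu\in\mP_\sigma(\mS)}\rate^{L^p}_{\BH{p}}(\mu,\eps)\le\sup_{\eps>0}\ \sup_{\mu\in\mP_\sigma(\mS)}\rate_{\BH{p}}(\mu,\eps). \]
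Moreover,
\[ \alpha\,\ummdim(\mS)\le\sup_{\eps>0}\ \sup_{\mu\in\mP_\sigma(\mS)}\rate_{\BH{\infty}}(\mu,\eps). \]
\end{thm}

We prove it in Section \ref{sec:proof_main}.

\section{A codebook inequality for metric mean dimension}\label{sec:tool}
Our main tool provides, at each scale, one stationary process which no small codebook approximates well, whatever the block length.

\begin{prop}\label{prop:codebook}
Let $\mS\subset[0,1]^\Z$ be a subshift and $\delta>0$. There is $\mu_\delta\in\mP_\sigma(\mS)$ such that, for every $n\in\N$ and every non-empty finite set $C\subset[0,1]^n$,
\[ h(3\delta)\le\frac{\log\#C}{n}+\frac1\delta\int\dist(\pi_nx,C)\,d\mu_\delta(x)+3 . \]
\end{prop}

We prove it in Section \ref{sec:proof_prop}.

\section{Related works}\label{sec:related}
The proof of Theorem \ref{thm:main} in \cite{GS20} has four parts. Compression rates are bounded below by a rate-distortion function. This function is compared, by means of a measurable selection, with the one used in \cite{LT18}. The definition of metric mean dimension for subshifts is matched with the general one. Finally, the variational principle of \cite{LT18} is invoked. The proof of that principle uses Fano's inequality, further properties of mutual information, lemmas on optimal transport, and a comparison of the maximum and average orbit metrics.

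Several other variational principles for metric mean dimension are now known. Velozo and Velozo \cite{VV17} use Katok's entropy. Gutman and \'Spiewak \cite{GS21} use partitions of small diameter and the local variational principle for open covers, and Shi \cite{Shi22} uses the entropies of Shapira, Katok and Brin--Katok. Closest in form to Proposition \ref{prop:codebook} is the principle of Carvalho and Pessil \cite{CP26} for quantization numbers. It concerns the maximum orbit metric, while an $L^p$ code controls only the average error over a block. We know of no earlier proof of Theorem \ref{thm:main} which avoids measure-theoretic entropy and mutual information.

The argument below borrows the following ideas.
\begin{itemize}
\item The construction of $\mu_\delta$ from separated sets, and the averaging over the $n$ ways of cutting an orbit into blocks, are due to Misiurewicz \cite{Mis76}. They are also the basis of \cite{LT18}.
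\item Restricting the decompressor to a grid is the first step of the proof in \cite[Section 9.1]{GS20}.
\item Lemma \ref{lem:count} is a counting form of Shannon's lower bound \cite{Sha59}. A related inequality for mutual information is used in \cite{LT19}.
\item Relating long words to their block statistics by counting concatenations is familiar from the coding of individual sequences \cite{Ziv80} and from \cite{BGH97}.
\end{itemize}

The simplification lies in what is passed to the limit. In Misiurewicz's scheme this is an entropy or a mutual information. One then needs additivity and convexity properties of that quantity, and partitions with null boundaries to make it converge; see \cite[Section 3]{LPSS26} for a recent short version. Here it is the integral of one continuous function, which is linear and continuous in the measure. The comparison of maximum and average errors also requires no separate argument, since it is contained in Lemma \ref{lem:count}.

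\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof_main}
Since $\|e\|_p\le1$, we have $\int\|e\|_p^p\,d\mu\le\mu(\{e\neq0\})$. Hence $\rate^{L^p}_{\BH{p}}(\mu,\eps)\le\rate_{\BH{p}}(\mu,\eps^p)$, which gives the second inequality of the theorem. We prove the two lower bounds together.

Fix $0<\delta<L$, put $M=\lceil(L/\delta)^{1/\alpha}\rceil\ge2$, and take $\mu_\delta$ from Proposition \ref{prop:codebook}. Consider an $(n,k)$-code $(f,g)$ which is admissible in the definition of $\rate^{L^p}_{\BH{p}}(\mu_\delta,\delta)$ or of $\rate_{\BH{\infty}}(\mu_\delta,\delta)$. In either case, by \eqref{eq:norms} and Jensen's inequality,
\begin{equation}\label{eq:code}
\int\|e\|_1\,d\mu_\delta\le\delta\qquad\text{and}\qquad\|g(u)-g(v)\|_1\le L\|u-v\|_\infty^\alpha .
\end{equation}
Let $C$ be the image under $g$ of the grid $\{\frac1M,\frac2M,\ldots,1\}^k$, so that $\#C\le M^k$. Every $u\in[0,1]^k$ is within $\|\cdot\|_\infty$-distance $\frac1M$ of the grid, hence $\dist(g(u),C)\le LM^{-\alpha}\le\delta$. Taking $u=f(\pi_nx)$ gives $\dist(\pi_nx,C)\le\|e(x)\|_1+\delta$. The integral in Proposition \ref{prop:codebook} is therefore at most $2\delta$, and
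\begin{equation}\label{eq:finite}
\frac kn\ge\frac{h(3\delta)-5}{\log M}.
\end{equation}
So the right-hand side of \eqref{eq:finite} is a lower bound for both rates at $(\mu_\delta,\delta)$. As $\delta\to0$ we have $\log M/\log\frac1{3\delta}\to\frac1\alpha$, so its upper limit is $\alpha\,\ummdim(\mS)$. \qed

\subsection{Proof of Proposition \ref{prop:codebook}}\label{sec:proof_prop}
We first bound the size of a separated set which is close on average to another set.

\begin{lem}\label{lem:count}
Let $A,Y\subset\R^N$ be finite and non-empty, with $A$ $\delta$-separated. Let $d$ be the average of $\dist(a,Y)$ over $a\in A$. Then
\[ \frac{\log\#A}{N}\le\frac{\log\#Y}{N}+\frac d\delta+3 . \]
\end{lem}

\begin{proof}
For $a\in A$ choose $y(a)\in Y$ with $\|a-y(a)\|_1=\dist(a,Y)$. Let $z(a)=\lfloor(a-y(a))/\delta\rfloor\in\Z^N$, rounding each coordinate down. The pair $(y(a),z(a))$ determines $a$, because two points with the same pair differ by less than $\delta$ in every coordinate. Write $|z|=\sum_i|z_i|$. Then $|z(a)|\le N+N\,\dist(a,Y)/\delta$, so by the convexity of $t\mapsto2^{-t}$,
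\[ \#A\cdot2^{-N(1+d/\delta)}\le\sum_{a\in A}2^{-|z(a)|}\le\#Y\sum_{z\in\Z^N}2^{-|z|}=\#Y\cdot3^N . \]
Take logarithms and use $1+\log3<3$.
\end{proof}

\emph{The measure.} For each $N$ choose a finite set $E_N\subset\mS$ which $\pi_N$ maps bijectively onto a maximal $\delta$-separated subset of $\pi_N(\mS)$. By maximality, the open $\|\cdot\|_\infty$-balls of radius $\delta$ around $\pi_N(E_N)$ cover $\pi_N(\mS)$. Hence
\begin{equation}\label{eq:cover}
\#(\pi_N(\mS),\|\cdot\|_\infty,3\delta)\le\#E_N .
\end{equation}
Define probability measures $\nu_N$ on $\mS$ by
\[ \int\psi\,d\nu_N=\frac1{\#E_N}\sum_{x\in E_N}\frac1N\sum_{t=0}^{N-1}\psi(\sigma^tx), \]
and let $\mu_\delta$ be the weak$^*$ limit of a subsequence. It is invariant, since $|\int(\psi\circ\sigma-\psi)\,d\nu_N|\le\frac2N\max|\psi|$ for continuous $\psi$.

\emph{The inequality.} Fix $n$ and $C$. The function $\varphi(x)=\dist(\pi_nx,C)$ is continuous on $\mS$. For $N\ge n$, let $Y\subset[0,1]^N$ consist of all words obtained as follows: write $j$ zeros for some $0\le j<n$, then write $\lceil N/n\rceil$ words from $C$, and keep the first $N$ letters. Then
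\[ \#Y\le n\,(\#C)^{N/n+1}. \]
Given $x\in\mS$ and $j$, choose the words of $C$ nearest to $\pi_n\sigma^jx$, $\pi_n\sigma^{j+n}x,\ldots$, and compare the resulting element of $Y$ with $\pi_Nx$. The zeros contribute at most $n$ to the sum of the coordinate errors. The word starting at position $t<N$ contributes at most $n\varphi(\sigma^tx)$. Thus
\[ N\,\dist(\pi_Nx,Y)\le n+n\sum_{\substack{0\le t<N\\ t\equiv j\ (\mathrm{mod}\ n)}}\varphi(\sigma^tx). \]
Averaging over the $n$ values of $j$, and then over $x\in E_N$, we get
\[ \frac1{\#E_N}\sum_{x\in E_N}\dist(\pi_Nx,Y)\le\frac nN+\int\varphi\,d\nu_N . \]
Lemma \ref{lem:count} with $A=\pi_N(E_N)$ now gives
\[ \frac{\log\#E_N}{N}\le\frac{\log\#C}{n}+\frac{\log(n\,\#C)}{N}+\frac1\delta\Big(\frac nN+\int\varphi\,d\nu_N\Big)+3 . \]
Let $N\to\infty$ along the subsequence defining $\mu_\delta$, and use \eqref{eq:cover}. \qed

\section{Concluding remarks}\label{sec:concluding}
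Inequality \eqref{eq:finite} holds at every block length $n$, and $\mu_\delta$ does not depend on $L$, $\alpha$ or $p$. In fact, the supremum over measures in Theorem \ref{thm:main} can be replaced by a single measure. Choose $\delta_i\to0$ with $h(3\delta_i)/\log\frac1{3\delta_i}\to\ummdim(\mS)$ and put $\mu=\sum_{i\ge1}2^{-i}\mu_{\delta_i}$. Since $\mu_{\delta_i}\le2^i\mu$, a code admissible for $(\mu,2^{-i}\delta_i)$ satisfies \eqref{eq:code} with $\delta=\delta_i$. It therefore satisfies \eqref{eq:finite} once $\delta_i<L$, and letting $i\to\infty$ proves the claim. Domination of measures is used for the same purpose in \cite{CP26}.

Proposition \ref{prop:codebook} concerns deterministic codebooks, which is all that Theorem \ref{thm:main} requires. We have not reproved the variational principle of \cite{LT18}, which concerns mutual information and general dynamical systems, nor the other results of \cite{GS20}.

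\end{document}
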